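# Quantitative homogenization of differential forms by a one-step contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Dario's theorem on the algebraic rate of stochastic homogenization for differential forms. We project the flux defect $q-Ap$ orthogonally onto the space of solution fields. After $q$ is adjusted, the mean square of this projection contracts by a fixed factor whenever the cube is enlarged by a fixed factor. The contraction uses only an interior estimate for ordinary harmonic functions, the ordinary Poincaré inequality, and the variance of a sum of independent variables. We also deduce the error estimate for the Dirichlet problem, and extend it to Lipschitz domains and finite-energy boundary data.

## 1. Introduction

### 1.1. Setting

Fix $d\ge2$, $r\in\{1,\dots,d\}$ and $\lambda\in(0,1]$. Let $\Lambda^k$ be the Euclidean space of alternating $k$-forms on $\mathbb R^d$, with $\Lambda^k=\{0\}$ for $k<0$ or $k>d$. We write $\mathrm d$ for the exterior derivative, $\delta$ for its formal adjoint, and $\iota_y$ for contraction with a vector $y$. Derivatives are distributional. Recall that $\mathrm d\delta+\delta\mathrm d=-\Delta$, componentwise.

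Let $A(x)$, $x\in\mathbb R^d$, be a random measurable field of symmetric endomorphisms of $\Lambda^r$ with
$$\lambda I\le A(x)\le\lambda^{-1}I .$$
Let $\mathcal F(U)$ be the $\sigma$-algebra generated by the integrals of $A$ against test functions supported in $U$. We assume that:

* the law of $A$ is invariant under $\mathbb Z^d$-translations;
* $\mathcal F(U)$ and $\mathcal F(V)$ are independent whenever $\operatorname{dist}(U,V)\ge1$.

Put $\square_n=(-3^n/2,3^n/2)^d$. For a cube $Q$, let $\mathcal A(Q)$ be the set of $v\in L^2(Q;\Lambda^{r-1})$ with $\mathrm dv\in L^2$ and $\delta(A\,\mathrm dv)=0$. For $p,q\in\Lambda^r$, define
$$J(Q,p,q)=\sup_{v\in\mathcal A(Q)}\frac1{|Q|}\int_Q\Big(-\tfrac12\,\mathrm dv\cdot A\,\mathrm dv-p\cdot A\,\mathrm dv+q\cdot \mathrm dv\Big).$$
For a random variable $X\ge0$, the notation $X\le\mathcal O_2(K)$ means $\mathbb E\exp(X^2/K^2)\le2$.

This is the setting of [D], written using the Hodge star. The environment there is $\mathbf a=\star A$, the homogenized tensor is $\bar{\mathbf a}=\star\bar A$, and the last argument of $J$ is $\star q$. The identity $p\wedge\star q=(p\cdot q)\,\mathrm dx_1\wedge\dots\wedge\mathrm dx_d$ converts one notation into the other.

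### 1.2. The theorems

The main theorem is [D, Theorem 1].

**Theorem 1.** *There exist $\alpha(d,\lambda)>0$, $C(d,\lambda)<\infty$ and a deterministic symmetric endomorphism $\bar A$ of $\Lambda^r$, with $\lambda I\le\bar A\le\lambda^{-1}I$, such that for every $n\ge0$,*
$$\sup_{|p|,|q|\le1}\Big|J(\square_n,p,q)-\tfrac12\,p\cdot\bar Ap-\tfrac12\,q\cdot\bar A^{-1}q+p\cdot q\Big|\le\mathcal O_2\big(C3^{-\alpha n}\big).$$

For the Dirichlet problem, let $U$ be a bounded Lipschitz domain. Let $W^k$ be the closure of $C_c^\infty(U;\Lambda^k)$ for the norm $\|u\|_{L^2}+\|\mathrm du\|_{L^2}$. As in [D, Section 5], the tangential boundary condition $\mathbf tu=\mathbf tf$ means $u-f\in W^{r-1}$. Solutions are unique only up to closed elements of $W^{r-1}$, so we let $W_\perp\subset W^{r-1}$ consist of the forms that are $L^2$-orthogonal to all such elements. Put $A^\varepsilon=A(\cdot/\varepsilon)$.

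**Theorem 2.** *There exist $\alpha(d,\lambda)>0$, $C(d,\lambda,U)<\infty$ and, for each $\varepsilon\in(0,1]$, a random variable $\mathcal X_\varepsilon\le\mathcal O_2(C\varepsilon^\alpha)$ with the following property. For every $f\in L^2(U;\Lambda^{r-1})$ with $\mathrm df\in L^2$, the equations*
$$\delta(A^\varepsilon\mathrm du^\varepsilon)=0,\qquad\delta(\bar A\,\mathrm du)=0\qquad\text{in }U$$
*have unique solutions $u^\varepsilon,u\in f+W_\perp$, and*
$$\|u^\varepsilon-u\|_{L^2(U)}+\|\mathrm du^\varepsilon-\mathrm du\|_{H^{-1}(U)}\le\mathcal X_\varepsilon\,\|\mathrm df\|_{L^2(U)}.$$

This contains [D, Theorem 2], where $U$ is smooth, $f\in H^2$, and the bound involves $\|\mathrm df\|_{H^1}$.

### 1.3. Previous proofs

For $r=1$, the method of dual subadditive quantities is due to Armstrong and Smart [AS]. The simplest versions I know are those of Armstrong, Kuusi and Mourrat [AKM, Chapter 2] and Armstrong and Kuusi [AK1]. They control the spatial averages of the maximizer of $J$ on all smaller scales, and convert this into a weak-norm bound by a multiscale Poincaré inequality. This bounds $\mathbb EJ$ by a weighted sum of subadditivity defects, and the resulting recursion over all scales is then solved.

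Much sharper results are known for $r=1$, by longer arguments. These include optimal rates [AKM, GO] and strong bounds in terms of the ellipticity contrast [AK2, AKL].

For general $r$, the only proof I know is Dario's, which follows [AKM]. It also needs a multiscale Poincaré inequality for forms, obtained from the Gaffney–Friedrichs inequality and a Neumann problem. The Dirichlet estimate in [D] further uses corrector estimates, a two-scale expansion, and an appendix on $H^2$ regularity up to the boundary.

### 1.4. What is new

The new step is Proposition 4, a strict contraction between two scales, which follows from the deterministic Lemma 3. It replaces the analysis of maximizers, the subadditivity defects, the multiscale Poincaré inequality and the weighted recursion. We use no Gaffney–Friedrichs inequality, Hodge–Morrey decomposition or trace theory. The argument is the same in every degree, so it also simplifies the scalar case.

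Here is the idea. Every solution field lies within relative distance $1-\lambda^2$ of a field with harmonic components. A harmonic field is almost orthogonal to a centered random field with short-range dependence. So projecting such a random field onto the solution fields reduces its norm by a definite factor. The number $1-\lambda^2$ only has to be less than one, and no small-contrast assumption is needed.

The proof constructs $\bar A$ and gives $\alpha\ge c(d)\lambda^2/\log(2/\lambda)$ in both theorems. It does not give the optimal rate conjectured in [D].

Several supporting ideas are borrowed:

* The interpretation of $J$ as a flux defect comes from [AKM, AK1], and the concentration step from [AS, AKM].
* Using the contraction $I-\lambda A$ to compare with the Laplacian is classical; see Meyers [M] and Moulinec and Suquet [MS]. Bourgain [B] used the associated expansion for random coefficients of small contrast.
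* Deriving the Dirichlet estimate from a weak bound on $(A^\varepsilon-\bar A)\mathrm du^\varepsilon$ follows the viewpoint of [AK2].
* Lemma 6 adapts the translation method of Savaré [S].

No result from these papers is assumed. Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. Constants $C_d$ depend only on $d$. Constants $c,C$ depend on $d,\lambda$, and in Section 5 also on $U$.

## 2. The residual

On a cube $Q$ we use the normalized notation
$$\langle f\rangle_Q=\frac1{|Q|}\int_Qf,\qquad(f,g)=\langle f\cdot g\rangle_Q,\qquad\|f\|^2=(f,f).$$
Define two closed subspaces of $L^2(Q;\Lambda^r)$:
$$H(Q)=\{h:\ \mathrm dh=0,\ \delta(Ah)=0\},\qquad E_0(Q)=\overline{\{\mathrm d\varphi:\ \varphi\in C_c^\infty(Q;\Lambda^{r-1})\}}.$$
Elements of $E_0(Q)$ are closed forms of mean zero. The equation $\delta f=0$ means exactly that $f\perp E_0(Q)$.

Let $\Pi_Q$ be the orthogonal projection onto $H(Q)$. The **residual** is
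$$R_Q(p,q)=\Pi_Q(q-Ap).$$
It is linear in the pair $(p,q)$. We record three elementary facts.

**Relation to $J$.** By the Poincaré lemma, $H(Q)=\{\mathrm dv:v\in\mathcal A(Q)\}$. Hence
$$J(Q,p,q)=\sup_{h\in H(Q)}\Big[(h,q-Ap)-\tfrac12(h,Ah)\Big],\tag{1}$$
which is comparable to $\|R_Q(p,q)\|^2$.

For completeness, here is the standard proof of the $L^2$ Poincaré lemma, as in [IL]. If $h$ is smooth and closed near $\overline Q$, averaging the classical homotopy formula over its base point gives $h=\mathrm dTh$, where
$$Th(x)=\frac1{|Q|}\int_Q\int_0^1t^{r-1}\,\iota_{x-y}h\big(tx+(1-t)y\big)\,dt\,dy.$$
Apply Jensen's inequality, and change variables in $x$ when $t\ge\frac12$ and in $y$ when $t<\frac12$. This gives $\|Th\|\le2^{d/2}\operatorname{diam}(Q)\|h\|$. By dilation and mollification, $h=\mathrm dTh$ extends to every closed $h\in L^2$.

**Gluing.** Partition $Q$ into subcubes $Q_i$, and let $F$ equal $R_{Q_i}(p,q)$ on $Q_i$. Each $h\in H(Q)$ restricts to an element of $H(Q_i)$, so $(h,q-Ap)=(h,F)$. Therefore
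$$R_Q(p,q-b)=\Pi_Q(F-b)\qquad\text{for every }b\in\Lambda^r.\tag{2}$$
Taking $b=0$ gives
$$\|R_Q(p,q)\|^2\le\sum_i\frac{|Q_i|}{|Q|}\,\|R_{Q_i}(p,q)\|^2.\tag{3}$$

**Independence.** The space $H(Q)^\perp$ is the closed span of the fields $A\,\mathrm d\varphi$ and $\delta\psi$, where $\varphi,\psi$ run through fixed countable $C^1$-dense families of test forms on $Q$. The Gram–Schmidt procedure therefore shows that $R_Q(p,q)$ is an $\mathcal F(Q)$-measurable element of $L^2$.

Call the cubes $3^nz+\square_n$, $z\in\mathbb Z^d$, the *$n$-cells*. Give them $3^d$ colours according to the value of $z$ modulo $3$. Distinct cells of one colour are at distance at least $1$. Thus the residuals of all $n$-cells have the same law after translation, and those of one colour are mutually independent.

## 3. The contraction

**Lemma 3.** *Let $m\ge3$ be an integer, and partition a cube $Q$ into $m^{2d}$ equal subcubes, called blocks. Let $P$ be the operator that replaces a field by its mean on each block. Let $S$ be the union of the $m$ outermost layers of blocks, so that $|S|\le(2d/m)|Q|$. Then, for every $G\in L^2(Q;\Lambda^r)$,*
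$$\|\Pi_QG\|\le\Big(1-\lambda^2+\frac{C_d}m\Big)\|G\|+\|PG\|+\|\mathbf 1_SG\|.$$

*Proof.* Let $h\in H(Q)$ with $\|h\|\le1$. Decompose it orthogonally as $h=g+w$, with $g\in E_0(Q)$ and $w\perp E_0(Q)$. Since $Ah\perp E_0(Q)$ and $0\le I-\lambda A\le(1-\lambda^2)I$,
$$\|g\|^2=(g,h)=\big(g,(I-\lambda A)h\big)\le(1-\lambda^2)\|g\|.$$
Thus $\|g\|\le1-\lambda^2$.

The other part satisfies $\|w\|\le1$, $\mathrm dw=0$ and $\delta w=0$. Its components are therefore harmonic functions. Let $\ell$ be the side of a block, and put $Q'=Q\setminus S$. Choose $\eta\in C_c^\infty(Q)$ with $\eta=1$ on $Q'$ and $|\nabla\eta|\le C_d/(m\ell)$. Testing $\Delta w=0$ with $\eta^2w$ gives
$$\|\eta\nabla w\|\le2\big\||\nabla\eta|\,w\big\|\le\frac{C_d}{m\ell}.$$
The Poincaré inequality on each block of $Q'$ now yields $\|\mathbf 1_{Q'}(w-Pw)\|\le C_d/m$.

Since $P$ is self-adjoint and commutes with multiplication by $\mathbf 1_{Q'}$,
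$$(h,G)=(g,G)+\big(\mathbf 1_{Q'}(w-Pw),G\big)+(\mathbf 1_{Q'}w,PG)+(w,\mathbf 1_SG).$$
Apply Cauchy–Schwarz to each term and take the supremum over $h$. ∎

Fix $p\in\Lambda^r$, and define
$$e_n(q)=\Big(\mathbb E\|R_{\square_n}(p,q)\|^2\Big)^{1/2},\qquad b_n(q)=\mathbb E\,\big\langle R_{\square_n}(p,q)\big\rangle_{\square_n}.$$
Then $|b_n(q)|\le e_n(q)$. Moreover, $e_n(q)$ is $1$-Lipschitz in $q$, and it is nonincreasing in $n$ by (3). Put $\theta=1-\lambda^2/2$.

**Proposition 4.** *There is an integer $N=N(d,\lambda)\ge1$ such that, for all $n\ge0$ and all $p,q$,*
$$e_{n+N}\big(q-b_n(q)\big)\le\theta\,e_n(q).$$

*Proof.* Let $m\ge3$ be a power of $3$, and define $N$ by $3^N=m^3$. We apply Lemma 3 in $Q=\square_{n+N}$. Each block then consists of $m^d$ $n$-cells.

Write $e=e_n(q)$ and $b=b_n(q)$. Let $G$ equal $R_{Q_i}(p,q)-b$ on each $n$-cell $Q_i\subset Q$. By stationarity,
$$\mathbb E\langle G\rangle_{Q_i}=0,\qquad\mathbb E\big\langle|G|^2\big\rangle_{Q_i}=e^2-|b|^2\le e^2.$$
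Consequently
$$\mathbb E\|G\|^2\le e^2,\qquad\mathbb E\|\mathbf 1_SG\|^2\le\frac{2d}m\,e^2,\qquad\mathbb E\|PG\|^2\le\Big(\frac3m\Big)^de^2.$$
To see the last bound, sort the cells of a block by colour. The mean of $G$ over the block is then the mean of $3^d$ averages. Each is an average of $(m/3)^d$ independent centered vectors with second moment at most $e^2$.

By (2), Lemma 3 and Minkowski's inequality,
$$e_{n+N}(q-b)=\big(\mathbb E\|\Pi_QG\|^2\big)^{1/2}\le\big(1-\lambda^2+C_dm^{-1/2}\big)\,e.$$
Take the smallest admissible $m$ with $C_dm^{-1/2}\le\lambda^2/2$. ∎

Define $\beta$ by $3^{-\beta N}=\theta$. Since $3\le m\le C_d\lambda^{-4}$ and $\theta\ge\frac12$, we have
$$\frac{c(d)\lambda^2}{\log(2/\lambda)}\le\beta\le1.$$

## 4. Proof of Theorem 1

### Step 1. Construction of $\bar A$

Set $q_0=0$ and $q_{j+1}=q_j-b_{jN}(q_j)$. Since $e_0(0)\le|p|/\lambda$, Proposition 4 gives
$$|q_{j+1}-q_j|\le e_{jN}(q_j)\le\theta^j|p|/\lambda.$$
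Each $q_j$ is deterministic and linear in $p$. Hence $q_j\to\bar Ap$ for a deterministic linear map $\bar A$, and $|q_j-\bar Ap|\le C\theta^j|p|$. In particular $|\bar A|\le C$. With $j=\lfloor n/N\rfloor$, we obtain
$$e_n(\bar Ap)\le e_{jN}(q_j)+|q_j-\bar Ap|\le C3^{-\beta n}|p|.\tag{4}$$

Define
$$X(Q)=\sup_{|p|\le1}\|R_Q(p,\bar Ap)\|.$$
Then $X(Q)\le L$ for a constant $L=L(d,\lambda)$, and
$$\big|\big(h,(A-\bar A)p\big)\big|\le X(Q)\,\|h\|\,|p|\qquad\text{for all }h\in H(Q),\ p\in\Lambda^r.\tag{5}$$

### Step 2. Stochastic integrability

**Lemma 5.** *For every $n\ge0$, we have $X(\square_n)\le\mathcal O_2\big(C3^{-\beta n/2}\big)$.*

*Proof.* Put $Z=X^2/L^2\in[0,1]$. Summing the square of (4) over an orthonormal basis gives $\mathbb EZ(\square_n)\le C3^{-2\beta n}$.

The case $n=0$ follows from boundedness. For $n\ge1$, let $l=\lfloor n/2\rfloor$. By (3), $Z(\square_n)$ is at most the average of $Z$ over the $l$-cells in $\square_n$. There are $M=3^{d(n-l-1)}\ge3^{n-d}$ such cells of each colour.

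Let $0<t\le M$. Use convexity of the exponential to separate the colours, then independence, and then $e^x\le1+2x$ on $[0,1]$. This gives
$$\mathbb Ee^{tZ(\square_n)}\le\Big(\mathbb Ee^{tZ(\square_l)/M}\Big)^M\le\exp\big(2t\,\mathbb EZ(\square_l)\big)\le\exp\big(Ct3^{-\beta n}\big).$$
Take $t=c3^{\beta n}$, with $c$ so small that $t\le M$ and the right side is at most $2$. ∎

### Step 3. From $X$ to $J$

For $\xi\in\Lambda^r$, let $h_\xi$ minimize $(h,Ah)$ over the closed affine space $\xi+E_0(Q)$. Then $h_\xi\in H(Q)$ and $\langle h_\xi\rangle_Q=\xi$. Jensen's inequality and comparison with the constant field $\xi$ give
$$\lambda|\xi|^2\le\lambda\|h_\xi\|^2\le(h_\xi,Ah_\xi)\le\lambda^{-1}|\xi|^2.\tag{6}$$
Since $h_\xi-\xi\in E_0(Q)$, we also have
$$(h,Ah_\xi)=(h,A\xi)\qquad\text{for all }h\in H(Q).\tag{7}$$
By (5)–(7), for all $\zeta,\xi\in\Lambda^r$,
$$\big|(h_\zeta,Ah_\xi)-\zeta\cdot\bar A\xi\big|=\big|\big(h_\zeta,(A-\bar A)\xi\big)\big|\le\lambda^{-1}X(Q)\,|\zeta|\,|\xi|.\tag{8}$$
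Now $\bar A$ is deterministic and $X(\square_n)\to0$ in probability. So (6) and (8) show that $\bar A$ is symmetric and that $\lambda I\le\bar A\le\lambda^{-1}I$.

Let $|p|,|q|\le1$. Set $\xi=\bar A^{-1}q-p$ and $R=R_Q(\bar A^{-1}q,q)$, so that $|\xi|\le C$ and $\|R\|\le X(Q)/\lambda$. We have $q-Ap=A\xi+(q-A\bar A^{-1}q)$. Hence, by (7),
$$(h,q-Ap)=(h,Ah_\xi)+(h,R)\qquad\text{for all }h\in H(Q).$$
Substituting $h=h_\xi+k$ in (1) gives
$$J(Q,p,q)=\tfrac12(h_\xi,Ah_\xi)+(h_\xi,R)+\sup_{k\in H(Q)}\Big[(k,R)-\tfrac12(k,Ak)\Big].$$
The supremum lies between $0$ and $\|R\|^2/(2\lambda)$. By (6), (8) and $X\le L$, it follows that
$$\big|J(Q,p,q)-\tfrac12\,\xi\cdot\bar A\xi\big|\le C\,X(Q),$$
uniformly in $|p|,|q|\le1$. Finally,
$$\tfrac12\,\xi\cdot\bar A\xi=\tfrac12\,p\cdot\bar Ap+\tfrac12\,q\cdot\bar A^{-1}q-p\cdot q.$$
Lemma 5 now proves Theorem 1, with $\alpha=\beta/2$. ∎

**Remark (duality).** The duality formula [D, Theorem 3] follows by Dario's argument. For $r<d$, the field $A'=\star A^{-1}\star^{-1}$ on $\Lambda^{d-r}$ satisfies our assumptions. The map $h\mapsto-\star Ah$ is a bijection from $H(Q)$ onto the corresponding space for $A'$. So (1) gives $J_{A'}(Q,\star q,\star p)=J_A(Q,p,q)$. Theorem 1 with $p=0$ then yields $\overline{A'}=\star\bar A^{-1}\star^{-1}$.

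## 5. Proof of Theorem 2

In this section, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the unnormalized inner product and norm of $L^2(\mathbb R^d)$. Forms on $U$ are extended by zero, and their derivatives are taken in $U$ before extension. Put
$$\tau_y\psi=\psi(\cdot-y),\qquad U_s=\{x\in U:\operatorname{dist}(x,\partial U)\le s\}.$$
The following lemma is all the regularity we need.

**Lemma 6.** *Let $B$ be a constant symmetric endomorphism of $\Lambda^k$ with $\lambda I\le B\le\lambda^{-1}I$. Let $\psi\in W^k$ satisfy $\delta(B\psi)\in L^2(U)$, and put $[\psi]=\|\psi\|+\|\mathrm d\psi\|+\|\delta(B\psi)\|$. Then, for every $s>0$,*
$$\sup_{|y|\le s}\|\psi-\tau_y\psi\|+\|\mathbf 1_{U_s}\psi\|\le Cs^{1/2}[\psi].$$

*Proof.* Since $U$ is Lipschitz, there are $s_0>0$ and a finite smooth partition of unity on $\overline U$ with the following property. For each member $\chi$ there is a vector $v$ such that
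$$x+y\in U\quad\text{whenever}\quad x\in U\cap\operatorname{supp}\chi,\quad|y-sv|\le s,\quad0<s\le s_0.\tag{9}$$
Indeed, in a chart where $U=\{x_d>\gamma(x')\}$, take $v=(0,\dots,0,1+\operatorname{Lip}\gamma)$. In the interior, take $v=0$.

We have $[\chi\psi]\le C[\psi]$, so we may replace $\psi$ by $\chi\psi$. Then $\psi$ is a limit in $W^k$ of test forms $\psi_j$ supported in $U\cap\operatorname{supp}\chi$. We may also assume $s\le s_0$, since the claim is trivial otherwise.

Suppose first that $|y-sv|\le s$, and set $K\varphi=\int_0^1\iota_y\tau_{ty}\varphi\,dt$. Then $\|K\varphi\|\le Cs\|\varphi\|$. By (9), applied with $ts$ in place of $s$, the form $K\psi_j$ is compactly supported in $U$. Cartan's formula $y\cdot\nabla=\mathrm d\iota_y+\iota_y\mathrm d$ gives
$$\psi_j-\tau_y\psi_j=\mathrm dK\psi_j+K\mathrm d\psi_j.$$
Pair this with $B\psi$, integrate by parts, and let $j\to\infty$:
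$$(B\psi,\psi-\tau_y\psi)=\big(\delta(B\psi),K\psi\big)+(B\psi,K\mathrm d\psi)\le Cs[\psi]^2.$$
Since $B$ is constant and symmetric, the left side equals $\frac12\big(B(\psi-\tau_y\psi),\psi-\tau_y\psi\big)$. Hence
$$\|\psi-\tau_y\psi\|\le Cs^{1/2}[\psi]\qquad\text{whenever }|y-sv|\le s.\tag{10}$$

For $|y|\le s$, write $\|\psi-\tau_y\psi\|=\|\tau_{sv}\psi-\tau_{sv+y}\psi\|$ and apply (10) twice. Finally, $\tau_{sv}\psi$ vanishes on $U_s$ by (9). Thus $\|\mathbf 1_{U_s}\psi\|\le\|\psi-\tau_{sv}\psi\|$, and (10) applies again. ∎

### Step 1. Solvability

Lemma 6 yields the classical inequality
$$\|w\|\le C\|\mathrm dw\|\qquad\text{for }w\in W_\perp\tag{11}$$
by the usual compactness argument (see [BPS] for more general results). Indeed, every $w\in W_\perp$ has $\delta w=0$, since it is orthogonal to the exterior derivatives of test forms. Suppose that $w_j\in W_\perp$, $\|w_j\|=1$ and $\|\mathrm dw_j\|\to0$. By Lemma 6 with $B=I$ and the Kolmogorov–Riesz criterion, a subsequence converges in $L^2$, and hence in $W^{r-1}$. Its limit is a closed element of $W_\perp$ of norm one, which is impossible.

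Every element of $W^{r-1}$ is the sum of a closed element and an element of $W_\perp$. So (11) and the Lax–Milgram lemma give unique $u^\varepsilon,u\in f+W_\perp$ such that
$$(A^\varepsilon\mathrm du^\varepsilon,\mathrm d\varphi)=(\bar A\,\mathrm du,\mathrm d\varphi)=0\qquad\text{for all }\varphi\in W^{r-1}.\tag{12}$$
Testing with $u^\varepsilon-f$ gives $\|\mathrm du^\varepsilon\|\le C\|\mathrm df\|$.

### Step 2. The adjoint problem

Let $w=u^\varepsilon-u\in W_\perp$. By Lax–Milgram there is $z\in W_\perp$ with
$$(\bar A\,\mathrm dz,\mathrm d\varphi)=(w,\varphi)\qquad\text{for all }\varphi\in W_\perp.$$
This holds for all $\varphi\in W^{r-1}$, because both sides vanish when $\varphi$ is closed.

Put $\psi=\mathrm dz$. Approximating $z$ by test forms shows that $\psi\in W^r$. Moreover $\mathrm d\psi=0$, $\delta(\bar A\psi)=w$, and $\|\psi\|\le C\|w\|$ by (11). Thus Lemma 6 applies with $B=\bar A$, and $[\psi]\le C\|w\|$.

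Take $\varphi=w$ above, and $\varphi=z$ in (12). We obtain
$$\|w\|^2=(\bar A\psi,\mathrm du^\varepsilon-\mathrm du)=\big(\mathrm du^\varepsilon,(\bar A-A^\varepsilon)\psi\big).\tag{13}$$

### Step 3. Replacing $\psi$ by a piecewise constant form

Choose $n\ge0$ with $3^n\le\varepsilon^{-1/2}<3^{n+1}$, and put $\ell=\varepsilon3^n$ and $s=\sqrt d\,\ell$. Let $Q_1,\dots,Q_M$ be the $n$-cells with $\varepsilon Q_i\subset U$. Then $M\le C\varepsilon^{-d/2}$.

Let $\widetilde\psi$ equal the mean of $\psi$ on each $\varepsilon Q_i$, and zero elsewhere. Up to a null set, the part of $U$ not covered by these cubes lies in $U_s$. Jensen's inequality and Lemma 6 give
$$\|\psi-\widetilde\psi\|^2\le\|\mathbf 1_{U_s}\psi\|^2+\ell^{-d}\int_{|y|\le s}\|\psi-\tau_y\psi\|^2\,dy\le C\ell\,\|w\|^2.$$

The field $x\mapsto(\mathrm du^\varepsilon)(\varepsilon x)$ belongs to each $H(Q_i)$. Put $X_*=\max_iX(Q_i)$, with $X_*=0$ if $M=0$. Applying (5) on each cube and then Cauchy–Schwarz gives
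$$\big|\big(\mathrm du^\varepsilon,(\bar A-A^\varepsilon)\widetilde\psi\big)\big|\le X_*\|\mathrm du^\varepsilon\|\,\|\widetilde\psi\|\le CX_*\|\mathrm df\|\,\|w\|.$$
Insert the last two estimates in (13). Since $\ell\le\varepsilon^{1/2}$ and $\|\mathrm dw\|_{H^{-1}(U)}\le C\|w\|$, we conclude that
$$\|w\|+\|\mathrm dw\|_{H^{-1}(U)}\le\mathcal X_\varepsilon\|\mathrm df\|,\qquad\text{where }\mathcal X_\varepsilon=C\big(\varepsilon^{1/4}+X_*\big).$$

It remains to bound $X_*$, and we may assume $M\ge1$. By Lemma 5 and stationarity, each $X(Q_i)\le\mathcal O_2(\kappa)$ with $\kappa=C\varepsilon^{\beta/4}$. Hence $\mathbb E\exp(X_*^2/\kappa^2)\le2M$. Jensen's inequality with the power $1/\log_2(2M)$ gives
$$X_*\le\mathcal O_2\Big(\kappa\sqrt{\log_2(2M)}\Big).$$
Since $M\le C\varepsilon^{-d/2}$ and $\beta\le1$, we obtain $\mathcal X_\varepsilon\le\mathcal O_2(C\varepsilon^{\beta/5})$. This proves Theorem 2, with $\alpha=\beta/5$. ∎

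## References

[AK1] S. Armstrong and T. Kuusi, *Elliptic homogenization from qualitative to quantitative*, arXiv:2210.06488.

[AK2] S. Armstrong and T. Kuusi, *Renormalization group and elliptic homogenization in high contrast*, arXiv:2405.10732.

[AKL] S. Armstrong, T. Kuusi and A. Loher, *Homogenization at a polynomial scale in high contrast*, arXiv:2609.27647.

[AKM] S. Armstrong, T. Kuusi and J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019; arXiv:1705.05300.

[AS] S. Armstrong and C. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016).

[B] J. Bourgain, *On a homogenization problem*, J. Stat. Phys. 172 (2018).

[BPS] S. Bauer, D. Pauly and M. Schomburg, *Weck's selection theorem: the Maxwell compactness property for bounded weak Lipschitz domains with mixed boundary conditions in arbitrary dimensions*, arXiv:1809.01192.

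[D] P. Dario, *Quantitative homogenization of differential forms*, arXiv:1806.07760.

[GO] A. Gloria and F. Otto, *The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations*, arXiv:1510.08290.

[IL] T. Iwaniec and A. Lutoborski, *Integral estimates for null Lagrangians*, Arch. Rational Mech. Anal. 125 (1993).

[M] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[MS] H. Moulinec and P. Suquet, *A numerical method for computing the overall response of nonlinear composites with complex microstructure*, Comput. Methods Appl. Mech. Engrg. 157 (1998).

[S] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).
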